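# Failure of effective one-dimensionality of AC hopping conduction in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The AC conductivity of the symmetric hopping model on the square lattice is determined on both sides of the onset of AC conduction, up to constant factors that do not depend on temperature. At low scaled frequency, $\tilde\sigma-1$ is of order $\tilde s\ln(1/\tilde s)$ times the relative density of the percolation cluster that has time to relax. With the standard percolation exponents this is $\tilde s\,[\ln(1/\tilde s)]^{41/36+o(1)}$. Whatever the exponents, the result excludes both the square-root onset of the percolation path approximation and the linear onset of the effective medium approximation.

---

Glasses, polymers and amorphous semiconductors have a conductivity that is constant at low frequencies and almost proportional to frequency at high ones. Data taken at different temperatures usually collapse onto one curve, whose shape varies little between materials [1]. The simplest model with these properties has independent particles hopping on a lattice with symmetric rates $\Gamma=\Gamma_0e^{-\beta E}$. The barriers $E$ are independent with density $p(E)$. The model also serves as an effective description of hopping among random site energies [2]. As $\beta\to\infty$, its DC activation energy is the barrier $E_c$ at which the bonds percolate [3].

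The shape of the curve in this extreme disorder limit has been described by a series of approximations. Let $\tilde\sigma=\sigma(s)/\sigma(0)$, and let $\tilde s$ be a scaled Laplace frequency. The effective medium approximation (EMA) gives [4]

$$\tilde\sigma\ln\tilde\sigma=\tilde s.\tag{1}$$

Dyre and Schrøder [5] argued that conduction in two and three dimensions is effectively one-dimensional. Their percolation path approximation (PPA) is

$$\sqrt{\tilde\sigma}\,\ln\bigl[1+\sqrt{\tilde s\tilde\sigma}\,\bigr]=\sqrt{\tilde s}.\tag{2}$$

For three dimensions they later proposed $\ln\tilde\sigma=(\tilde s/\tilde\sigma)^{d_0/2}$ with $d_0=1.35$ [6], and then $\ln\tilde\sigma=(\tilde s/\tilde\sigma)(1+2.66\,\tilde s/\tilde\sigma)^{-1/3}$ [7]. The four formulas predict that $\tilde\sigma-1$ starts as $\tilde s$, $\tilde s^{1/2}$, $\tilde s^{0.675}$ and $\tilde s$, respectively. None of them has a controlled error.

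At fixed disorder more is known. Long-time-tail theory predicts a term $s\ln(1/s)$ in two dimensions [8]. Gloria and Otto [9] and Dario [10] proved logarithmic upper bounds on the fluctuations of the DC potential. Their constants depend on the ratio of the largest to the smallest rate, as do the scales in recent high-contrast homogenization theory [11]. Here that ratio grows exponentially with $\beta$.

Below we obtain bounds that are **uniform in temperature** and match from above and below. The lattice is square, $E\ge0$, and $p(E)$ is continuous and positive at its median $E_c$. Put $b=\beta/p(E_c)$ and fix a small $\kappa>0$ depending on $p(E)$. For $1\le k\le\kappa b$, let $L_k$ and $\theta_k$ be Kesten's correlation length [12] and the density of the infinite cluster at bond probability $\frac12+k/b$. For larger $k$ they keep their values at $k=\kappa b$. Define

$$L=L_1,\qquad \tilde s=sL^2\theta_1/\Gamma(E_c),\qquad \ell=|\ln\tilde s|.$$

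The symbols $\lesssim$ and $\asymp$ hide positive constants which, like $c$ and $C$, depend only on $p(E)$.

**Theorem.** *For all sufficiently large $b$ one has $\sigma(0)\asymp\Gamma(E_c)$ and*

$$\tilde\sigma-1\ \asymp\ \tilde s\,\ell\;\frac{\theta_\ell}{\theta_1}\qquad(0<\tilde s\le 1/e),\tag{3}$$

$$\tilde\sigma-1\ \asymp\ \tilde s\;\frac{L_\ell^2\,\theta_\ell}{L_1^2\,\theta_1}\qquad(e\le\tilde s\le e^{cb}).\tag{4}$$

*Between these ranges $\tilde\sigma-1\asymp1$.*

Equation (3) is the main result. Equation (4) is a rigorous form of the cluster picture of Böttger, Bryksin and Yashin and of Zvyagin [13]. We first find good conductors and insulators on the scale $L$. Next we determine how the DC potential fluctuates on larger scales, and then we count the sites that can follow it. Finally we compare with Eqs. (1) and (2).

In rationalized units the conductivity is [14]

$$\sigma(s)=\inf_\psi\Bigl\langle\sum_{i=1,2}\Gamma_{e_i}\,[\nabla_i(x_1+\psi)]^2+s\psi^2\Bigr\rangle.\tag{5}$$

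Here $e_1,e_2$ are bonds at the origin, $\psi$ runs over stationary square-integrable fields, and the brackets denote the disorder average. By convexity, $\psi$ may use extra randomness or be stationary only under a sublattice. The function $\sigma(s)-\sigma(0)$ is increasing and concave, so it suffices to prove (3) and (4) for large $\ell$.

We may assume that $E$ is bounded. Indeed, capping it at $E_{\max}$ does not affect the constants below, and the infimum (5) converges as $E_{\max}\to\infty$.

Set $\Gamma(E_c)=1$. Give each bond the **level** $\lambda=b\,(\int_0^Ep-\frac12)$, which is uniform on $[-b/2,b/2]$. For small $\kappa$, $\ln\Gamma$ has the sign of $-\lambda$ and

$$|\ln\Gamma|\ge\kappa|\lambda|\ \text{ always},\qquad|\ln\Gamma|\le2|\lambda|\ \text{ for }|\lambda|\le\kappa b.\tag{6}$$

These properties are preserved by planar duality, $\lambda\to-\lambda$ and $\Gamma\to1/\Gamma$.

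A bond is $k$-open if $\lambda\le k$, and $k$-closed otherwise. For negative $k$, $L_k$ and $\theta_k$ mean $L_{|k|}$ and $\theta_{|k|}$. Let $B(n)$ be the square of radius $n$. Let $\pi_1(n)$ and $\pi_4(n)$ be the critical one-arm and alternating four-arm probabilities, which are quasi-multiplicative. We use the following published facts, for $1\le k\le k'\le\kappa b$.

(a) Up to distances of order $L_k$ and at all levels in $[-k,k]$, box-crossing probabilities stay away from 0 and 1, and the one-arm probability is $\asymp\pi_1$. At level $-k$, crossing probabilities decay exponentially on the scale $L_k$ [12]. Up to that scale, four-arm probabilities in annuli are at most a constant times their critical values. This holds even if the open and closed arms refer to different levels in $[-k,k]$ [15].

(b) $\theta_k\asymp\pi_1(L_k)$, $\ L_k^2\pi_4(L_k)\asymp b/k$, and $(k'/k)^c\lesssim L_k/L_{k'}\lesssim(k'/k)^C$ [12].

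(c) For $m\le n$, $\ \pi_1(m)\lesssim(n/m)^{1/2}\pi_1(n)$ and $m^2\pi_1(m)\pi_4(m)\lesssim(m/n)^c\,n^2\pi_1(n)\pi_4(n)$ [16].

(d) At level $k$, $\sum_y\mathrm{Cov}(0\leftrightarrow\infty,\,y\leftrightarrow\infty)\lesssim L_k^2\theta_k^2$ [17].

In particular, replacing $k$ by a constant multiple changes $L_k$ and $\theta_k$ by bounded factors.

We begin with the **resistance of a percolation path**. Contract the boundary of $B(R)$ to a point, and let $T$ be the path from the origin to this point in the minimal spanning tree of the levels. It is $k$-open whenever the origin is $k$-connected to the boundary.

Suppose that $T$ is $k$-open, and that $e\in T$ has level above $t$ and $|e|\le R/2$. By the cut property of the tree, $e$ is crossed by a $t$-closed dual circuit around the origin. Thus $e$ has four arms of length $|e|/3$, and the origin has an open arm of that length. These two events and the level of $e$ are independent.

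Put $h=\max(|k|,|t|+1)$ and let $r\le R/2$. The mean number of such bonds with $|e|\le r$ and level in $(t,t+1]$ is therefore

$$\lesssim\ b^{-1}\sum_{|e|\le r}\pi_1(|e|\wedge L_h)\,\pi_4(|e|\wedge L_h).\tag{7}$$

For $r\lesssim L$ this is $\lesssim h^C\theta_1$. Multiply by the bond resistance, sum over $t<k$ using (6), and apply Markov's inequality. For $R\lesssim L$ and $1\le|k|\le\kappa b$ this gives

$$P\left(\begin{array}{c}0\text{ is }k\text{-connected to distance }R,\text{ but no }k\text{-open}\\ \text{path of resistance}\le\mathcal R_k\text{ reaches distance }R/2\end{array}\right)\lesssim e^{-\kappa|k|/3}\,\theta_1,\tag{8}$$

where $\mathcal R_k=e^{3k}$ for $k>0$ and $\mathcal R_k=e^{-\kappa|k|/2}$ for $k<0$.

Next we cut the lattice into **cells** joined by little conductance. The $k$-clusters themselves will not do, because too many bonds just above level $k$ join them. Fix $1\le|k|\le\kappa b$. Let $n_0$ be the largest power of two not exceeding $L_k$, and put

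$$n_j=2^{-j}n_0,\qquad k_j=k+3j/\kappa,\qquad 0\le j\le J,\quad n_J=1.$$

By (b), fact (a) applies at distance $n_j$ to all levels between $k$ and $k_j$.

At stage 0, every $k$-cluster of diameter at least $n_0$ founds a cell, called *large*. Stage $j\ge1$ has two steps.

1. Among the unassigned sites, choose a maximal disjoint family of $k_j$-connected unions of $k_{j-1}$-clusters with diameters in $[n_j,3n_j]$. Each founds a *small* cell. Greedy selection with independent priorities makes this choice stationary.
2. By maximality, the $k_j$-components of the remaining unassigned sites have diameter below $n_j$. Each component with a $k_j$-open bond to a cell joins that cell, through the lowest such bond.

After stage $j$, the unassigned sites form entire $k_j$-clusters of diameter below $n_j$, and every cell is $k_j$-connected with diameter at least $n_j$. The single sites left after stage $J$ also become small cells. A cell founded at stage $i\ge1$ has final diameter at most $7n_i$. A large cell stays within distance $n_0$ of its founding cluster.

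Let $W$ be the total conductance of the bonds in an $L\times L$ block that join different cells. All these bonds are $k$-closed. If one has level in $(k_{j-1},k_j]$, its ends already lie in different cells after stage $j$. It then has two $k_j$-open and two $k$-closed arms of length $n_j/2$, an event of probability $\lesssim b^{-1}\pi_4(n_j)$ including the condition on its level. For two bonds at distance $d$, the probability is $\lesssim b^{-2}\pi_4(n_j)\pi_4(d\wedge n_j)$.

Since $n_j^2\pi_4(n_j)\lesssim b$, the number of these bonds in the block has root mean square $\lesssim(L/n_j)^2$. The bonds above level $k_J$ number at most $2(L/n_J)^2$. Summing with (6) gives

$$\|W\|_2\lesssim e^{-\kappa k/2}\quad(k>0),\qquad\|W\|_2\lesssim e^{3|k|}\quad(k<0).\tag{9}$$

We also need the sizes of the cells. Suppose that the cell of the origin was founded at stage $i$ or earlier. If the origin was assigned by stage $i+3$, it has a $k_{i+3}$-open arm of length $n_i/2$.

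If instead it was assigned at a stage $j>i+3$, take $R=n_i/2$. Then $T$ is $k_j$-open and must leave the $k_{j-1}$-cluster of the origin. So $T$ contains a bond of level in $(k_{j-1},k_j]$ within distance $n_{j-1}$. By (7) and (c), this has probability $\lesssim2^{-c(j-i)}\pi_1(n_i)$.

Hence the supposition implies an event $H_i$, determined inside $B(n_i)$, with

$$P(H_i)\lesssim\pi_1(n_i).\tag{10}$$

Let $N$ count the sites of a block that lie in large cells. Two sites at distance $d$ both do so with probability $\lesssim\pi_1(d\wedge L_k)^2$, by independence of two events of the form (10). With (c) we get

$$\|N\|_2\lesssim L^2\theta_k,\qquad\bigl\langle(\text{diameter of the cell of }0)^2;\ \text{cell small}\bigr\rangle\lesssim L_k^2\theta_k.\tag{11}$$

For $k<0$ the second bound includes the large cells. Indeed, a diameter above $mL_k$ requires $H_0$ and an independent $k$-open crossing of probability $\lesssim e^{-cm}$.

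The cells provide **circuits**. If no cell meets both sides of an annulus, the annulus contains a dual circuit made of bonds between cells. Duality turns a dual circuit of small conductance into a circuit of small resistance. There are two consequences.

(e) For each $\delta>0$, an annulus with radii fixed multiples of $L$ contains, with probability at least $1-\delta$, a circuit of resistance at most $C_\delta$ and a dual circuit of conductance at most $C_\delta$. To see this, take $k$ a large negative constant. All nearby cells are then much smaller than $L$ with high probability, and (9) applies.

(f) For large $k\le\kappa b$, the annulus $B(60L_k)\setminus B(30L_k)$ contains a circuit of resistance at most $e^{-\kappa k/3}$ with probability at least $c$. Indeed, with probability at least $c$ a $k$-closed dual circuit runs through its middle third, and then no cell meets both sides. Apply (9) and duality.

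From now on lengths and potentials are measured in units of $L$. The lattice has spacing $1/L$, and its bonds are divided into unit blocks centred at $z\in\mathbb Z^2$. Let $Q_r(z)$ be the square of radius $r$ about $z$. Write

$$\mathcal E(f)=\sum\Gamma(\nabla f)^2,\qquad\mathcal Lf=-\mathrm{div}(\Gamma\nabla f).$$

A subscript on $\mathcal E$ restricts the sum to a block or region. Since the network is recurrent, functions of finite energy may be used as test functions, and they obey the maximum principle in exterior domains.

Call $z$ good if $Q_{4/3}(z)\setminus Q_{2/3}(z)$ contains the two circuits of (e), for a small fixed $\delta$. Circuits of neighbouring good sites intersect. The good sites dominate highly supercritical percolation. So a rectangle of size $r$ has of order $r$ disjoint good crossings of length $O(r)$, except with probability $e^{-cr}$ [18].

There are therefore radii $\rho_z\ge10$, with exponential tails uniform in $b$, such that the following holds for all $r\ge\rho_z$. The annulus $Q_{2r}(z)\setminus Q_r(z)$ contains of order $r$ circuits of resistance $O(r)$, with bounded overlap. The same is true of dual circuits and their conductance, and of radial paths from $Q_r$ to the outside of $Q_{4r}$. This has three consequences.

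(i) For any $f$, some circuit in the annulus has $(\mathrm{osc}f)^2\lesssim\mathcal E_{Q_{2r}\setminus Q_r}(f)$. Choose the circuit carrying the least energy and apply Cauchy–Schwarz.

(ii) There is a cutoff $\chi$, equal to 1 on $Q_r$ and 0 outside $Q_{2r}$, with $\mathcal E(\chi)\lesssim1$. Average the indicators of the interiors of the dual circuits.

(iii) Let $x,y\in\mathbb Z^2$, $r=|x-y|$ and $\rho=\max(\rho_x,\rho_y)$. For any $f$ there are circuits about $x$ and $y$, at scale $\rho$, on whose union $(\mathrm{osc}f)^2\lesssim\ln(2+r)\,\mathcal E_{Q_{C(r+\rho)}(x)}(f)$. Chain circuits and radial paths over the dyadic scales.

For $f$ harmonic in $Q_{2r}(z)$ and $r\ge\rho_z$, testing with $\chi^2f$ and using the maximum principle give

$$\mathcal E_{Q_r}(f)\lesssim(\mathrm{osc}_{Q_{2r}}f)^2,\qquad(\mathrm{osc}_{Q_r}f)^2\lesssim\mathcal E_{Q_{2r}\setminus Q_r}(f).\tag{12}$$

Thus the energy in $Q_r$ is at most a fixed fraction of that in $Q_{4r}$ (hole filling). The same argument works in exterior domains. Hence there is $\alpha\in(0,1/10)$ such that, for $\rho_z\le r\le R$,

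$$\mathrm{osc}_{Q_r}f\lesssim(r/R)^\alpha\,\mathrm{osc}_{Q_R}f,\qquad\mathcal E_{Q_R^c}(f)\lesssim(r/R)^\alpha\,\mathcal E_{Q_r^c}(f).\tag{13}$$

The first bound is for $f$ harmonic in $Q_R$. The second is for $f$ of finite energy and harmonic outside $Q_r$.

Now let $f$ and $g$ have finite energy. Suppose that $\mathcal Lf=\nu$ is supported in $Q_r(z)$, where $r\ge\rho_z$, and has total variation $|\nu|$. Suppose that $\mathcal Lg=\delta_x-\delta_y$, and let $\Omega$ be the complement of $Q_{2\rho}(x)\cup Q_{2\rho}(y)$. Then

$$\mathcal E_{Q_{2r}^c}(f)\lesssim|\nu|^2,\qquad\mathcal E_\Omega(g)\lesssim\ln(2+|x-y|).\tag{14}$$

To prove this, truncate $f$ to its range outside $Q_{2r}$. The truncation $\hat f$ satisfies $\mathcal E(\hat f)\le\sum\nu\hat f\le|\nu|\,\mathrm{osc}\hat f$. By the maximum principle its full oscillation is attained on the circuit in (i), so $\mathrm{osc}\hat f\lesssim\mathcal E(\hat f)^{1/2}$. For $g$, use (iii) instead.

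We turn to the **DC potential** $u=x_1+\phi$. This is the harmonic function whose gradient is the $L^2$ limit of the minimizers in (5) as $s\to0$ [14]. We claim that for $x,y\in\mathbb Z^2$, $r=|x-y|$, $F=\phi(x)-\phi(y)$ and $q\ge2$,

$$\|F\|_q\lesssim q^C\sqrt{\ln(2+r)},\qquad\langle F^2\rangle\ge c\ln r-C.\tag{15}$$

The proof adapts the sensitivity method of stochastic homogenization [9,10,19]. Changing a block alters its rates by unbounded factors, so all comparisons have to be made in an annulus outside it.

Change the rates in block $z$ to $\Gamma'$, in such a way that the new configuration has a bounded density with respect to the original law. Let $u'$ be the new potential and $t=u'-u$.

The function $t$ has finite energy. Indeed, at $s>0$ its energy is bounded by a $b$-dependent constant times the energy of $u'$ in the block, and this passes to the limit. For any $h$ of finite energy,

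$$\sum\Gamma\,\nabla h\,\nabla t=-P_z(h),\qquad P_z(h):=\sum_{e\in z}(\Gamma'-\Gamma)\,\nabla h\,\nabla u'.\tag{16}$$

So the change of $F$ is $\Delta_zF=-P_z(g)$.

Suppose that $h$ is harmonic in $Q_z^*=Q_{8\rho_z}(z)$, and take $\chi$ from (ii) with $r=\rho_z$. Test the equation of $u'$ with $\chi h$ and that of $h$ with $\chi u'$. Subtracting gives

$$P_z(h)=\sum\Gamma\,\nabla\chi\,(\bar u'\,\nabla h-\bar h\,\nabla u'),$$

where a bar is the average over the two ends of a bond. Constants may be subtracted from $h$ and $u'$. Put $Y_z=\mathrm{osc}_{Q_z^*}u+\mathrm{osc}_{Q_z^*}u'$. Then

$$|P_z(h)|\lesssim Y_z\,\mathcal E_{Q_z^*}(h)^{1/2},\qquad|\Delta_zF|\le Y_z.\tag{17}$$

The first bound follows from (12). The second is the maximum principle for $t$.

We first bound $m_q=\|\mathrm{osc}_{Q_1}u\|_q$ uniformly in $b$. For independent resampling of the blocks, the moment form of the Efron–Stein inequality [20] states

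$$\|F\|_q\lesssim\sqrt q\,\Bigl\|\Bigl(\sum_z(\Delta_zF)^2\Bigr)^{1/2}\Bigr\|_q.$$

Hölder's inequality and the tails of $\rho_z$ give $\|Y_z\|_q\lesssim q^Cm_{2q}$. They also give $\|D_w\|_q\lesssim q^Cm_{4q}$, where $D_w$ is the sum of $Y_z$ over all $z$ for which $Q_z^*$ meets block $w$.

Blocks with $Q_z^*\not\subset\Omega$ contribute $\lesssim q^Cm_{4q}$ to the norm, by the second bound in (17). By the first bound, the others contribute $\lesssim\sum_wD_w^2\,\mathcal E_{w\cap\Omega}(g)$ to the sum of squares. By (13) and (14),

$$\sum_w(1+|w-x|)^{\alpha/2}\,\mathcal E_{w\cap\Omega}(g)\lesssim(r+\rho)^{\alpha/2}\ln(2+r).$$

For large $q$, the supremum of $D_w(1+|w-x|)^{-\alpha/4}$ has $q$-norm $\lesssim q^Cm_{4q}$, as one sees by replacing it with a sum of $q$th powers. Therefore

$$\|F\|_q\lesssim q^C(1+r)^{\alpha/3}\,m_{8q}.\tag{18}$$

By (13), $\mathrm{osc}_{Q_1}u\lesssim(\rho_0/r)^\alpha\,\mathrm{osc}_{Q_r}u$ for every $r\ge1$. Apply (18) to the $O(r^2)$ block centres in $Q_r$. For large $q$ this gives

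$$m_q\lesssim q^C\bigl(r^2+r^{-\alpha/2}m_{16q}\bigr).$$

Taking $r$ to be a large power of $q$ yields $m_q\le Cq^C+m_{16q}/q$. For each fixed $b$, the increments of $\phi$ have stretched exponential moments [10], so $m_q$ grows at most polynomially in $q$. The remainder therefore vanishes on iteration, and $m_q\lesssim q^C$ uniformly in $b$.

Call a random variable *tame* if its $q$-norms are $\lesssim q^C$. Below, $K$ denotes tame variables, which may change from line to line. Sums and products of tame variables are tame. So is $\sup_wK_w(1+|w-x|)^{-\epsilon}$, for a uniformly tame family and fixed $\epsilon>0$.

Let $U=(u,u_2)$ be the potentials for the two field directions. Put $I=\Gamma\nabla U$ and $a=\sigma(0)$. By (12), $a=\langle\mathcal E_0(u)\rangle\lesssim1$.

The current $I$ is divergence-free. So there is a map $\Psi$ of the dual sites that sends the dual of each bond $e$ to the vector $I(e)/a$ rotated by $90^\circ$. This map is the pair of DC potentials of the dual network, whose conductivity is $1/a$ (Keller–Dykhne duality). All our estimates apply to it, and in particular $a\asymp1$.

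Write $d=1+|w-x|$. By (18), in every block $w$,

$$|U-U(x)-(w-x)|+|\Psi-\Psi(x)-(w-x)|+\mathcal E_w(U)+\rho_w\le Kd^{1/10},\tag{19}$$

where $\Psi(x)$ is taken at a dual site next to $x$.

We now approximate $g$. Let $G$ be smooth and equal to $-(2\pi)^{-1}\ln|\xi|$ for $|\xi|\ge1$. Define a trial potential $v^x=a^{-1}G(U-U(x))$. Define a trial current $j^x(e)$ as the flux of $\nabla G(\cdot-\Psi(x))$ through the $\Psi$-image of the dual of $e$.

Both $\Gamma\nabla v^x$ and $j^x$ have the form $a^{-1}A\cdot I(e)$, where $A$ is an average of $\nabla G$ over a segment. By (19), in both cases

$$|A-\nabla G(w-x)|\le Kd^{-19/10}.$$

The divergence of $j^x$ at a site is the flux through a closed polygon. It therefore vanishes outside some $Q_K(x)$, and it sums to $-1$.

Multiply $j^x$ by $1-\bar\chi$, with $\chi$ from (ii) equal to 1 on that square. The preceding estimate survives with a larger $K$. The divergence becomes $-\nu^x$, where $\nu^x$ has total mass 1 and total variation at most $\sum|j^x\nabla\chi|\le K$.

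The residual $\eta^x=j^x-\Gamma\nabla v^x$ then obeys $\sum_{e\in w}(\eta^x)^2/\Gamma\le Kd^{-3}$. Up to a constant,

$$g=v^x-v^y+f^x-f^y,\qquad\mathcal Lf^x=\delta_x-\nu^x-\mathrm{div}\,\eta^x,$$

with $f^x$ and $f^y$ of finite energy.

Split $\eta^x$ into the dyadic shells $d\asymp2^i$. The $i$th shell produces a potential of energy at most $K2^{-i}$. The source $\delta_x-\nu^x$ is controlled by (14). The exterior decay (13) now gives

$$\sum_{w\notin Q_K(x)}d^{\alpha/2}\,\mathcal E_w(f^x)\le K.$$

Put $V=G(\cdot-x)-G(\cdot-y)$. When $Q_z^*$ avoids $Q_K(x)\cup Q_K(y)$, apply the first bound in (17) to the harmonic function $h=g-a^{-1}\nabla V(z)\cdot U$. Its energy in $Q_z^*$ is at most a constant times that of $f^x$ and $f^y$, plus $K(1+|z-x|)^{-3}+K(1+|z-y|)^{-3}$. For the remaining blocks use the second bound in (17). Summing as before, we obtain

$$\Delta_zF=-a^{-1}\nabla V(z)\cdot P_z(U)+\epsilon_z,\qquad\sum_z\epsilon_z^2\le K.\tag{20}$$

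The vectors $P_z(U)$ are tame, and $\sum_z|\nabla V(z)|^2\lesssim\ln(2+r)$. The Efron–Stein inequality thus gives the upper bound in (15).

For the lower bound, let $S_z$ be the event that $Q_{2/5}(z)\setminus Q_{1/5}(z)$ contains a circuit of resistance at most $e^{-\kappa k/4}$. Here $k$ is a large constant. Chaining at most $k^C$ circuits from (f), the Harris inequality gives $P(S_z)\ge e^{-k^C}$.

Let $\Gamma'$ have the law conditioned on $S_z$. This event is increasing, so we can couple with $\Gamma'\ge\Gamma$. Taking $h=t$ in (16) then gives

$$P_z(u)=\sum(\Gamma'-\Gamma)(\nabla u')^2+\mathcal E(t)\ \ge\ \mathcal E(t).$$

Take two sites in $Q_{1/10}(z)$ at horizontal distance about $1/10$. The difference of $u$ between them is tame and has mean about $1/10$. It therefore exceeds $1/20$ with some probability $c_1>0$. By (e), with probability at least $1-c_1/4$ both sites are surrounded, within $Q_{1/5}(z)$, by a circuit $\gamma$ of bounded $\Gamma$-resistance. When both events occur, $\mathrm{osc}_\gamma u\ge1/20$.

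On the other hand, tameness gives

$$P\bigl(\mathcal E_z(u)>e^{\kappa k/8}\bigm|S_z\bigr)\le Ce^{k^C}\exp(-e^{ck}),$$

which is below $c_1/4$ for large $k$. Outside this event, $u'$ varies by at most $e^{-\kappa k/16}\le1/40$ on and inside the circuit of $S_z$. So with probability at least $c_1/2$ we have $\mathrm{osc}_\gamma t\ge1/40$, and hence $\mathcal E(t)\ge c$. It follows that $\langle P_z(u)\rangle\ge c$.

The events $S_z$ are independent, and $\langle\Delta_zF\rangle=\mathrm{Cov}(F,1_{S_z})/P(S_z)$. The vector $\langle P_z(U)\rangle$ does not depend on $z$. Bessel's inequality and (20) give

$$\langle F^2\rangle\ \gtrsim\ \sum_z\langle\Delta_zF\rangle^2\ \ge\ c\sum_z\bigl[\nabla V(z)\cdot\langle P_0(U)\rangle\bigr]^2-C\ \ge\ c\ln r-C.$$

This proves (15).

We can now derive the **low-frequency law**. Since the DC current is orthogonal to gradients of stationary fields, (5) becomes

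$$\sigma(s)-\sigma(0)=\inf_\psi\Bigl\langle\mathcal E_0(\psi-\phi)+s\sum_{x\in\text{block }0}\psi(x)^2\Bigr\rangle.\tag{21}$$

The block contains $L^2$ sites, so Eq. (3) says that this is $\asymp sL^2\theta_\ell\,\ell$.

For the upper bound, put $R=1/\tilde s$ and smooth $\phi$ in the coordinates $U$:

$$\Phi(x)=\sum_{z\in\mathbb Z^2}w_z(x)\,\phi(z),\qquad w_z(x)\propto\bigl(R+|U(x)-U(z)|\bigr)^{-3},\qquad\sum_zw_z=1.$$

On $Q_1(0)$, (19) gives $w_z\le KR(R+|z|)^{-3}$. The derivative of $w_z$ with respect to $U(x)$ is at most $6w_z/R$. By (15) there is thus a variable $Z$ with $\|Z\|_q\lesssim q^C\sqrt\ell$ such that, on $Q_1(0)$,

$$|\phi-\Phi|\le Z,\qquad|\nabla\Phi|\lesssim Z|\nabla U|/R.$$

In particular $\langle\mathcal E_0(\Phi)\rangle\lesssim\tilde s^2\ell$.

Take the cells with $k=2\ell/\kappa$. On large cells set $\psi=\phi-\Phi$. On each small cell let $x_1+\psi$ equal the mean of $x_1$ over the cell.

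Then $x_1+\psi$ equals $u-\Phi$ on large cells and is constant on each small one. Across a bond between cells it changes by $\lesssim1+Z$. Also $\langle\mathcal E_0(u-\Phi)\rangle=\sigma(0)+\langle\mathcal E_0(\Phi)\rangle$. Inserting $\psi$ in (5) and using (9) and (11), we find

$$\sigma(s)-\sigma(0)\ \lesssim\ \tilde s^2\ell+\|W\|_2\,\ell+s\|N\|_2\,\ell+sL_k^2\theta_k\ \lesssim\ sL^2\theta_\ell\,\ell.$$

If $2\ell/\kappa>\kappa b$, then $\theta_\ell\asymp1$, and $\psi=\phi-\Phi$ everywhere gives the same bound.

For the lower bound, let $\psi$ minimize (21) and put $h=\psi-\phi$. The upper bound gives $\langle\mathcal E_0(h)\rangle\lesssim\tilde s\,\ell^C$. Take

$$r=\lceil e^{\ell/10}\rceil,\qquad y=(r,0),\qquad k=\min(\ell/30,\kappa b).$$

By (15) and the Paley–Zygmund inequality, $|\phi(0)-\phi(y)|\ge c\sqrt\ell$ with probability at least some $c_2>0$. For a large constant $C_2$ and large $\ell$ and $b$, each of the following fails with probability at most $c_2/6$.

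- The radii $\rho_0,\rho_y$ and the oscillations of $\phi$ in blocks $0$ and $y$ are at most $C_2$.
- The energy of $h$ in the square of (iii) is at most $r^3\tilde s$. This is Markov's inequality.
- Each of the two blocks contains at least $L^2\theta_k/4$ *attached* sites, meaning sites with a path of resistance at most $e^{3k}$ to distance $3C_2$.

For the last item, (d) shows that the number of sites of a block in the infinite $k$-cluster has relative variance $\lesssim(L_k/L)^2$, which is small. By (8), only a small fraction of them are unattached on average.

Suppose that all these events occur. The path from an attached site crosses the circuit of (iii) around its block. So for attached sites $x'$ and $y'$ in the two blocks,

$$|h(x')-h(y')|^2\lesssim(e^{3k}+\ln r)\,r^3\tilde s\lesssim e^{-\ell/2}.$$

Hence $|\psi(x')-\psi(y')|\gtrsim\sqrt\ell$ for every such pair. In at least one of the two blocks, all attached sites then have $\psi^2\gtrsim\ell$. This happens with probability at least $c_2/2$, so the second term of (21) is $\gtrsim sL^2\theta_\ell\,\ell$. Equation (3) follows.

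The **high-frequency law** uses only the percolation estimates, and we return to lattice units. Put $M=L_\ell^2\theta_\ell$, so that $\tilde s\,\ell^{-C}\lesssim sM\lesssim\tilde s$.

For the upper bound take $k=-\ell/6$, and on every cell let $x_1+\psi$ equal the mean of $x_1$. The cell diameters near a block, in units of $L$, have bounded moments. By (9) and (11), $\sigma(s)\lesssim e^{\ell/2}+sM\lesssim sM$.

For the lower bound take $k=-3\ell/\kappa$, which is allowed when $\ell\le\kappa^2b/3$. Choose two squares of side $L_k$ inside $B(5L_k)$, separated horizontally by $L_k$. In each, count the sites with a $k$-open path of resistance at most $\mathcal R_k$ to distance $70L_k$. The count has mean $\gtrsim M$ by (a) and (8), and second moment $\lesssim M^2$ by (a) and (c).

By the Paley–Zygmund and Harris inequalities, with probability at least $c$ both counts exceed $cM$ and the circuit of (f), for $|k|$, is present. Counted sites are then joined by resistances $\lesssim1/\tilde s\lesssim1/(sM)$. For any $\psi$, choose in each square the counted site with the smallest $|\psi|$. The difference of $x_1$ between these two sites is at least $L_k$, so

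$$L_k^2\ \lesssim\ \frac1{sM}\sum_{B(80L_k)}\Bigl(\Gamma\,[\nabla(x_1+\psi)]^2+s\psi^2\Bigr).$$

Averaging gives $\sigma(s)\gtrsim sM$. Since $\sigma(0)\asymp1\ll sM$, this proves Eq. (4) and completes the proof of the theorem.

The same bounds hold at real frequencies $\omega$ for $|\sigma(i\omega)-\sigma(0)|$. Indeed, the spectral theorem gives $\sigma(s)-\sigma(0)=\int s(s+t)^{-1}d\mu(t)$ with $\mu\ge0$. The sum of the real and imaginary parts at $s=i\omega$ therefore lies between one and two times the value at $s=\omega$.

We finally compare with the approximations. Facts (a)–(c) imply $\ell^c\lesssim\theta_\ell/\theta_1\lesssim\ell^{1-c}$ for $\ell\le\kappa b$. Every zero-temperature limit of the scaled curves therefore satisfies

$$[\ln(1/\tilde s)]^{1+c}\ \lesssim\ \frac{\tilde\sigma-1}{\tilde s}\ \lesssim\ [\ln(1/\tilde s)]^{2-c}\qquad(\tilde s\to0).\tag{22}$$

No unproved exponent enters here. As $\tilde s\to0$, the PPA overestimates $\tilde\sigma-1$ by an unbounded factor and the EMA underestimates it by an unbounded factor. No rescaling of the frequency axis can repair either. The formulas of Refs. [6,7] likewise cannot hold in two dimensions.

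The powers become explicit if the one-arm and four-arm probabilities across annuli have exponents $5/48$ and $5/4$. These values are proved for site percolation on the triangular lattice [21]. We assume them on the square lattice for the following evaluation only. They give $L/L_\ell=\ell^{4/3+o(1)}$ and $\theta_\ell/\theta_1=\ell^{5/36+o(1)}$, so that

$$\tilde\sigma-1=\tilde s\,[\ln(1/\tilde s)]^{41/36+o(1)}\quad(\tilde s\to0),\qquad\tilde\sigma=\tilde s\,(\ln\tilde s)^{-91/36+o(1)}\quad(\tilde s\to\infty).$$

At high frequencies Eqs. (1) and (2) give the logarithmic powers $-1$ and $-2$ instead.

To summarize, the AC conductivity of two-dimensional hopping at extreme disorder is given up to constants by Eqs. (3) and (4), and its onset is not that of a one-dimensional path. One logarithm in Eq. (3) measures the fluctuations of the DC potential in a two-dimensional network. The further factor $\theta_\ell/\theta_1$ arises because, at lower frequency, sites behind higher barriers have time to join that network. The theorem does not give the numerical constants, and it says nothing about three dimensions, since the proof relies on planar duality.

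---

**References**

[1] J. C. Dyre and T. B. Schrøder, Rev. Mod. Phys. **72**, 873 (2000).

[2] S. Lohmann, Q. E. Fischer, J. Leiber and P. Maass, arXiv:2601.07731.

[3] V. Ambegaokar, B. I. Halperin and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[4] V. V. Bryksin, Sov. Phys. Solid State **22**, 1421 (1980); J. C. Dyre, Phys. Rev. B **49**, 11709 (1994).

[5] J. C. Dyre and T. B. Schrøder, arXiv:cond-mat/9601052.

[6] T. B. Schrøder and J. C. Dyre, Phys. Rev. Lett. **84**, 310 (2000).

[7] T. B. Schrøder and J. C. Dyre, arXiv:0801.0531.

[8] M. H. Ernst, J. Machta, J. R. Dorfman and H. van Beijeren, J. Stat. Phys. **34**, 477 (1984).

[9] A. Gloria and F. Otto, Ann. Probab. **39**, 779 (2011). The use of variance inequalities goes back to A. Naddaf and T. Spencer.

[10] P. Dario, arXiv:1805.00902, Theorem 1.

[11] S. Armstrong, T. Kuusi and A. Loher, arXiv:2609.27647.

[12] H. Kesten, Commun. Math. Phys. **109**, 109 (1987); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

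[13] H. Böttger, V. V. Bryksin and G. Y. Yashin, J. Phys. C **12**, 3951 (1979); I. P. Zvyagin, Phys. Status Solidi B **97**, 143 (1980).

[14] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986); M. Biskup, Probab. Surveys **8**, 294 (2011).

[15] C. Garban, G. Pete and O. Schramm, arXiv:1309.0269, Proposition 1.3; M. Damron, A. Sapozhnikov and B. Vágvölgyi, Ann. Probab. **37**, 2297 (2009), Lemma 6.3.

[16] The first inequality is the annulus form of the bound of J. van den Berg and H. Kesten, J. Appl. Probab. **22**, 556 (1985). The second combines the five-arm exponent 2 with Beffara's inequality, in the appendix of C. Garban, G. Pete and O. Schramm, Acta Math. **205**, 19 (2010).

[17] C. Borgs, J. T. Chayes, H. Kesten and J. Spencer, Commun. Math. Phys. **224**, 153 (2001); this is the bound on $\chi^{\rm cov}$ verified there for $d=2$.

[18] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997); G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Sec. 7.4.

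[19] A. Gloria, S. Neukamm and F. Otto, Milan J. Math. **88**, 99 (2020); M. Duerinckx, A. Gloria and F. Otto, Commun. Math. Phys. **377**, 259 (2020).

[20] S. Boucheron, O. Bousquet, G. Lugosi and P. Massart, Ann. Probab. **33**, 514 (2005).

[21] G. F. Lawler, O. Schramm and W. Werner, Electron. J. Probab. **7**, no. 2 (2002); S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).
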